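# Exact p-adic forms of the Pan–Sun congruences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan and Sun evaluated $\sum_{k<p}\binom{2k}{k+d}$, $\sum_{0<k<p}\frac1k\binom{2k}{k+d}$ and $\sum_{k<p}k^rC_{k+d}$ modulo a prime $p$. We prove exact $p$-adic identities for such sums over $k<pn$. The error terms are power series with an $S_3$-symmetry, and infinitely many of their coefficients are explicit multiples of $p$-adic $L$-values. This evaluates the Pan–Sun sums modulo $p^5$, and $\sum_{0<k<p}\frac1k\binom{2k}k$ modulo $p^7$. We also prove two conjectures of Z.-W. Sun.

## 1. Introduction

Throughout, $p$ is an odd prime, $\operatorname{ord}$ is the $p$-adic valuation, $\chi(k)=\left(\frac k3\right)$, and $C_k$ is the $k$th Catalan number. Put
$$S(N,d)=\sum_{k=0}^{N-1}\binom{2k}{k+d},\qquad V(N,d)=\sum_{k=1}^{N-1}\frac1k\binom{2k}{k+d},\qquad S_m(N)=\sum_{k=0}^{N-1}\binom{2k}k m^{-k}.$$
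For an integer $m$ prime to $p$, let $\varepsilon=\left(\frac{m(m-4)}p\right)$. Define $U_j=U_j(m)$ by $U_0=0$, $U_1=1$ and $U_{j+1}=(m-2)U_j-U_{j-1}$.

### Previous results

Pan and Sun [PS, Theorems 1.2 and 1.3] used a binomial identity to prove $S(p,d)\equiv\chi(p-d)\pmod p$ for $0\le d\le p$. They also evaluated $V(p,d)$ and $\sum_{k<p}k^rC_{k+d}$ modulo $p$. The strongest later results known to me are the following.

* Sun and Tauraso [ST] determined $S(p^a,d)$ modulo $p^2$ for $0\le d\le p^a$, and modulo $p^3$ for $d=0,1$.
* For $d=0$ and large $p$, work of Tauraso and of Mattarei and Tauraso (see [T], [MT]) gives
$$S(p,0)\equiv\chi(p)-\tfrac13p^2B_{p-2}(\tfrac13)\pmod{p^3},\qquad V(p,0)\equiv-\tfrac83\sum_{k=1}^{p-1}\tfrac1k+2p^4B_{p-5}\pmod{p^5}.$$
* Sun [S1] proved, for every odd prime $p\nmid m$,
$$S_m(p)\equiv\varepsilon+U_{p-\varepsilon}\pmod{p^2}.\tag{1}$$
* Liu [L] proved $S(pn,0)\equiv\chi(p)S(n,0)\pmod{p^2}$, as conjectured in [AZ]. Sun [S2] determined $S_m(pn)-\varepsilon S_m(n)$ modulo $p^{2+\operatorname{ord}n}$. Zhang and Pan [ZP] showed that it vanishes modulo $p^{2+2\operatorname{ord}n}$ for $m=1,2,3$.
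* Strauss, Shallit and Zagier [SSZ] proved that $S(n,0)/\big(n^2\binom{2n}n\big)\equiv-1\pmod 3$.

### New results

A dash on a sum restricts it to positive $k$ prime to $p$. For $f\in\{1,\chi\}$ and integers $s\ge2$, put
$$L_p(s,f)=\frac1{s-1}\lim_{j\to\infty}\frac1{3p^j}{\sum_{k<3p^j}}'\frac{f(k)}{k^{s-1}},\qquad L_p(s)=L_p(s,\chi),\quad\zeta_p(s)=L_p(s,1).\tag{2}$$
This is the value at $s$ of the Kubota–Leopoldt function of the character $f\tau^{1-s}$, where $\tau$ is the Teichmüller character. Kummer's congruences [W1] express these values by Bernoulli numbers to any precision. In particular, for $p\ge7$,
$$L_p(2)\equiv\tfrac19B_{p-2}(\tfrac13),\qquad L_p(4)\equiv\tfrac1{162}B_{p-4}(\tfrac13),\qquad\zeta_p(5)\equiv\tfrac15B_{p-5}\pmod p.\tag{3}$$

Let $\nu(e)=\min_{i\ge e}\operatorname{ord}(p^i/i!)$. Since $\operatorname{ord}(i!)\le(i-1)/(p-1)$ for $i\ge1$, we have $\nu(e)\to\infty$, and $\nu(e)=e$ for $e<p$. Finally, put
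$$Y(N,d)=3V(N,d)+\frac2N\binom{2N}{N+d}.$$

**Theorem 1.** *There are power series $\Phi=\sum\phi_{ij}u^iv^j$ (for $p\ge3$) and $\Psi=\sum\psi_{ij}u^iv^j$ (for $p\ge5$), depending only on $p$, with the following properties. For all integers $n\ge1$ and $0\le d\le n$, with $u=3n^2+d^2$ and $v=2n(n^2-d^2)$,*
$$S(pn,pd)=\chi(p)S(n,d)+(n^2-d^2)\binom{2n}{n+d}\Phi(u,v),\tag{4}$$
$$pY(pn,pd)=Y(n,d)+(n^2-d^2)(9n^2-d^2)\binom{2n}{n+d}\Psi(u,v).\tag{5}$$
*The coefficients satisfy*
$$\operatorname{ord}\phi_{ij}\ge\nu(2+2i+3j),\qquad\operatorname{ord}\psi_{ij}\ge\nu(5+2i+3j),\tag{6}$$
*and, for every $i\ge0$,*
$$\begin{aligned}\phi_{i0}&=-(1+2^{1-s})\,p^sL_p(s)&&(s=2i+2),\\ \psi_{i0}&=(1-3\cdot2^{1-s}-3\cdot3^{1-s}+3\cdot6^{1-s})\,p^s\zeta_p(s)&&(s=2i+5).\end{aligned}\tag{7}$$

The coefficients with $j\ge1$ can be computed from the convergent series in Section 2. No closed form is claimed for them.

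**Corollary 2.** *For $p\ge7$ and $p\ge11$ respectively,*
$$\Phi\equiv-\tfrac32p^2L_p(2)-\tfrac98p^4L_p(4)\,u\pmod{p^5},\qquad\Psi\equiv\tfrac79p^5\zeta_p(5)+\tfrac{205}{216}p^7\zeta_p(7)\,u\pmod{p^8}.$$
*In particular, for the same primes,*
$$\sum_{k=0}^{p-1}\binom{2k}k\equiv\chi(p)-3p^2L_p(2)-\frac{27}4p^4L_p(4)\pmod{p^5},\tag{8}$$
$$\sum_{k=1}^{p-1}\frac1k\binom{2k}k\equiv\frac2{3p}\left(2-\binom{2p}p\right)+\frac{14}3p^4\zeta_p(5)+\frac{205}{12}p^6\zeta_p(7)\pmod{p^7}.\tag{9}$$

The first two congruences follow from (6) and (7). Taking $n=1$, $d=0$ in (4) and (5) then gives (8) and (9). Each gains two powers of $p$ over the results quoted above.

Two more consequences hold for $p\ge7$.

* If $p\nmid B_{p-2}(\frac13)$, then $S(pn,pd)-\chi(p)S(n,d)$ has exactly the valuation of $p^2(n^2-d^2)\binom{2n}{n+d}$.
* For fixed $1\le d\le n$, the numbers $y_k=kd\,Y(kn,kd)$ are integers, by (17) below. They satisfy Gauss congruences of order five: $y_{p^rk}\equiv y_{p^{r-1}k}\pmod{p^{5r}}$ for all $r,k\ge1$.

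The next theorem proves Conjectures 5.1 and 5.2 of [S2], which to my knowledge were open. The congruence modulo $p^5$ in (ii) goes beyond them.

**Theorem 3.** *Let $p\nmid m$ and $n\ge1$, and put*
$$D_m(n)=\frac{m^{n-1}}{n\binom{2n-1}{n-1}}\big(S_m(pn)-\varepsilon S_m(n)\big).$$

*(i) We have $D_m(n)\equiv U_{p-\varepsilon}\pmod{p^2}$.*

*(ii) We have $D_1(n)/n\equiv D_1(1)\pmod{p^4}$. If $p\ge7$, then*
$$D_1(n)/n\equiv D_1(1)-\frac{n^2-1}{24}\,p^4B_{p-4}(\tfrac13)\pmod{p^5}.$$

*(iii) If $p\ge5$ and $m\in\{2,3\}$, there is $c_{p,m}\in\mathbb Z_p$, independent of $n$, with*
$$D_m(n)/n\equiv D_m(1)+c_{p,m}p^3(n-1)\pmod{p^4}.$$

Finally, we lift the Pan–Sun congruences with arbitrary shifts and polynomial weights. Let $\mathcal M$ be the $\mathbb Z[\frac16]$-span of the sequences $k\mapsto k^r\binom{2k+2j}{k+j}$ with $r,j\ge0$.

**Theorem 4.** *Let $F(k)$ be $P(k)\binom{2k}{k+d}$ or $P(k)C_{k+d}$, where $P\in\mathbb Z[k]$ and $d\ge0$. One can compute $\alpha\in\mathbb Z[\frac16]$ and $Z\in\mathcal M$ such that, for every prime $p\ge7$,*
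$$\sum_{k=0}^{p-1}F(k)\equiv Z(p)-Z(0)+\alpha\left(\chi(p)-3p^2L_p(2)-\frac{27}4p^4L_p(4)\right)\pmod{p^5}.$$

For instance, the first example in the abstract of [PS] becomes
$$\sum_{k=0}^{p-1}k^2C_k\equiv\frac{3-\chi(p)}6+\frac{2p-3}6\binom{2p}p+\frac12p^2L_p(2)+\frac98p^4L_p(4)\pmod{p^5}.$$

**Sources of ideas.** Writing these sums as constant terms is the approach of [AZ]. Regarding $S(n,0)/\big(n^2\binom{2n}n\big)$ as a $3$-adic analytic function of $n$ goes back to Zagier [SSZ]. The group of order six in Section 3 is applied to finite polylogarithms in [MT].

## 2. A coefficient identity

For $R=\sum r_jt^j\in\mathbb Z_p[[t]]$, an integer $a\ge0$ and $b\in\mathbb Z_p$, put
$$T_R(a,b)=[t^a](1+t)^{a+b}R(t)=\sum_{k=0}^a\binom{a+b}kr_{a-k},\qquad R^*=\sum_{j\ge0}r_{pj}t^j.$$
For fixed $a$, $T_R(a,b)$ is a polynomial in $b$. Write $x^{\underline k}=x(x-1)\cdots(x-k+1)$. The following identity takes the place of the one in [PS].

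**Proposition 5.** *Let $\lambda\in1+p\mathbb Z_p$, and define $h\in\mathbb Z_p[t]$ by $(1+t)^p=\lambda(1+t^p+ph)$. Suppose that $hR$ is a polynomial of degree less than $p$ with zero constant term. Put $\gamma_{kl}=[t^{pk}]h^{k+l}R\in\mathbb Z_p$ and*
$$K(a,b)=\sum_{k,l\ge1}\frac{p^{k+l}}{(k+l)!}\,\gamma_{kl}\,(a-1)^{\underline{k-1}}(b-1)^{\underline{l-1}}.\tag{10}$$
*Then, for all integers $a,b\ge0$,*
$$\lambda^{-a-b}\,T_R(pa,pb)=T_{R^*}(a,b)+ab\binom{a+b}aK(a,b).$$

*Proof.* By the binomial theorem, the left side equals
$$\sum_{i=0}^{a+b}\binom{a+b}ip^i\,[t^{pa}](1+t^p)^{a+b-i}h^iR.$$
The term $i=0$ is $T_{R^*}(a,b)$.

For $i\ge1$, the polynomial $h^iR$ has zero constant term, and its degree is less than $pi$ because $\deg h\le p$. So only its monomials $t^{pk}$ with $0<k<i$ contribute. With $l=i-k$, the contribution is
$$p^{k+l}\gamma_{kl}\binom{a+b}{k+l}\binom{a+b-k-l}{a-k}=p^{k+l}\gamma_{kl}\binom{a+b}a\frac{a^{\underline k}\,b^{\underline l}}{(k+l)!}.$$
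The right side vanishes unless $k\le a$ and $l\le b$, so we may sum it over all $k,l\ge1$. ∎

Call a power series in $a,b$ *admissible* if, for every $e$, its coefficients of total degree $e$ have valuation at least $\nu(e+2)$. Such a series converges on $\mathbb Z_p^2$. We need three facts.

1. $K$ is admissible, since its $(k,l)$ term has degree at most $k+l-2$.
2. Admissibility is preserved by homogeneous linear substitutions with integer coefficients. It is also preserved by multiplication by $\lambda^{a+b}=\sum_i(\log_p\lambda)^i(a+b)^i/i!$. Indeed, $\frac{p^i}{i!}\frac{p^j}{j!}$ is an integer multiple of $\frac{p^{i+j}}{(i+j)!}$.
3. An admissible series that vanishes at all pairs of positive integers is zero. This follows by applying Strassmann's theorem in each variable: a nonzero power series convergent on $\mathbb Z_p$ has finitely many zeros there.

## 3. Proof of (4), (5) and (6)

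### 3.1. Two choices of $R$

Let $Q=1+t+t^2$ and $J=Q^3/\big(t^2(1+t)^2\big)$. Let $\omega$ be a primitive cube root of unity. Define
$$R^+=\frac tQ=\sum_{j\ge0}\chi(j)t^j,$$
$$R^-=\frac{tJ'}J=\frac{(t-1)(2t+1)(t+2)}{(1+t)Q}=-2+\sum_{j\ge1}\big(3+2(-1)^j-9[3\mid j]\big)t^j.$$
Here $[A]$ is $1$ if $A$ holds and $0$ otherwise. Whenever $R^-$ is used, we assume $p\ge5$.

Write $T^\pm=T_{R^\pm}$, $\mu^+=\chi(p)$ and $\mu^-=1$. Then $(R^\pm)^*=\mu^\pm R^\pm$.

For $p\ge5$, take $\lambda=1$. Then $h=\big((1+t)^p-1-t^p\big)/p$ has degree $p-1$ and vanishes at $0$, $-1$ and $\omega^{\pm1}$. So Proposition 5 applies to both $R^+$ and $R^-$.

For $p=3$, take $\lambda=-\frac12$. Then $h=-(1+t)Q$ and $hR^+=-t(1+t)$, so the proposition applies to $R^+$. In this case $\mu^+=0$.

In all cases we obtain an admissible series $G^\pm=\lambda^{a+b}K$ with
$$T^\pm(pa,pb)-\mu^\pm T^\pm(a,b)=ab\binom{a+b}aG^\pm(a,b).\tag{11}$$
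For fixed $a$, both sides are continuous in $b$. Hence (11) holds for all integers $a\ge0$ and all $b\in\mathbb Z_p$. Both sides are convergent power series in $b$, so (11) may also be differentiated in $b$.

### 3.2. Symmetry

**Lemma 6.** *As power series, $G^\pm(a,b)=\pm G^\pm(a,-a-b)=\pm G^\pm(b,a)$.*

*Proof.* By facts 2 and 3, we may take $a,b$ to be positive integers. Put $\eta^+=dt/Q$ and $\eta^-=dJ/J$. Then
$$T^\pm(a,b)=\operatorname{Res}_{t=0}\,t^{-a}(1+t)^{a+b}\eta^\pm.\tag{12}$$
We have $Q(1/t)=Q/t^2$ and $Q\big(\frac{-t}{1+t}\big)=Q/(1+t)^2$. Hence the involutions $t\mapsto1/t$ and $t\mapsto-t/(1+t)$ both fix $J$, and both pull $\eta^\pm$ back to $\mp\eta^\pm$.

Put $c=-a-b$. Substituting $t\mapsto-t/(1+t)$ in (12) gives
$$T^\pm(a,b)=\mp(-1)^aT^\pm(a,c).$$
Since $p$ is odd, the left side of (11) satisfies the same relation. Also
$$ac\binom{a+c}a=ac\binom{-b}a=-(-1)^a\,ab\binom{a+b}a\ne0.$$
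Therefore $G^\pm(a,b)=\pm G^\pm(a,c)$.

Next, the form in (12) has no poles outside $0,\infty,\omega,\omega^{-1}$. The substitution $t\mapsto1/t$ shows that its residue at $\infty$ is $\mp T^\pm(b,a)$. At $t=\omega$ we have $t^{-a}(1+t)^{a+b}=(-\omega)^{a-b}$. The residues of $\eta^+$ and $\eta^-$ there are $1/(\omega-\omega^{-1})$ and $3$. The residue theorem gives
$$T^+(a,b)-T^+(b,a)=-(-1)^{a-b}\chi(a-b),$$
$$T^-(a,b)+T^-(b,a)=-3(-1)^{a-b}(\omega^{a-b}+\omega^{b-a}).$$
Replacing $(a,b)$ by $(pa,pb)$ multiplies the right sides by $\mu^+$ and $\mu^-$ respectively. With (11), this gives $G^\pm(a,b)=\pm G^\pm(b,a)$. ∎

Thus, on the plane $a+b+c=0$, the series $G^+$ is symmetric in $a,b,c$ and $G^-$ is alternating. Put
$$u=a^2+ab+b^2,\qquad v=ab(a+b),\qquad\delta=\tfrac12(a-b)(2a+b)(a+2b).$$
These are $-(ab+bc+ca)$, $-abc$ and $\frac12(a-b)(a-c)(b-c)$. The theorem on symmetric and alternating polynomials, applied to each homogeneous component, gives
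$$G^+=\Phi(u,v),\qquad G^-=\delta\,\Psi(u,v)\tag{13}$$
for some $\Phi,\Psi\in\mathbb Q_p[[u,v]]$.

The polynomials $u^iv^j$ and $\delta u^iv^j$ have coefficients in $\mathbb Z_p$. Their terms of highest degree in $a$ are $a^{2i+2j}b^j$ and $a^{2i+2j+3}b^j$, each with coefficient $1$. So in each total degree, the $\phi_{ij}$ and $\psi_{ij}$ are obtained from the coefficients of $G^\pm$ by solving a unitriangular system over $\mathbb Z_p$. Admissibility of $G^\pm$ now gives (6).

### 3.3. Passage to the sums

Put $w=(1+t)^2/t$. Then
$$\binom{2k}{k+d}=[t^0]\,t^dw^k,\qquad R^+=\frac1{w-1},\qquad J=\frac{(w-1)^3}w,$$
and
$$\frac{w^N}{w-1}=\sum_{k=0}^{N-1}w^k+\frac1{w-1}.\tag{14}$$
Multiply (14) by $t^d$ and take constant terms. Since $1/(w-1)$ vanishes at $t=0$,
$$T^+(N-d,N+d)=S(N,d)\qquad(0\le d\le N).\tag{15}$$
At $(a,b)=(n-d,n+d)$ we have $u=3n^2+d^2$, $v=2n(n^2-d^2)$ and $\delta=-d(9n^2-d^2)$. So (11), (13) and (15) give (4).

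By (14), we also have
$$w^N\eta^-=dW+\frac{3\,dw}{w-1},\qquad\text{where}\quad W=3\sum_{k=1}^{N-1}\frac{w^k}k+\frac{2w^N}N.$$
The form $dw/(w-1)$ has a simple pole at $t=0$. Hence, for $g\in t\,\mathbb Q[[t]]$,
$$\operatorname{Res}_{t=0}\,g\,w^N\eta^-=-\operatorname{Res}_{t=0}\,W\,dg.\tag{16}$$
Taking $g=t^d$ gives
$$T^-(N-d,N+d)=-d\cdot Y(N,d)\qquad(1\le d\le N).\tag{17}$$
With (11) and (13), this proves (5) for $d\ge1$.

For $d=0$, take $g=\log(1+t)$ in (16). For $k\ge1$ we have $\operatorname{Res}_{t=0}w^k\,dt/(1+t)=\frac12\binom{2k}k$. Therefore
$$(\partial_bT^-)(N,N)=-\tfrac12Y(N,0).$$
Differentiate (11) in $b$ at $a=b=n$, where $\delta=0$ and $\partial_b\delta=-9n^2/2$. This gives (5) for $d=0$.

## 4. Proof of (7)

For $f=1$, the next expansion is due to Washington [W2]. We include a proof covering both cases.

**Lemma 7.** *Let $f\in\{1,\chi\}$ and $H_f(N)=\sum'_{k<N}f(k)/k$. The limits (2) exist, and the numbers $(s-1)L_p(s,f)$ are $p$-adically bounded. For positive multiples $N$ of $3p$,*
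$$H_f(N)=\sum_{s\ge2}(-1)^sL_p(s,f)N^{s-1}.$$

*Proof.* For $j,e\ge1$, put $M_j=3p^j$ and $A_j(e)=M_j^{-1}\sum'_{k<M_j}f(k)k^{-e}$. Expanding $(k+rM_j)^{-e}$ modulo $M_j^2$ and summing over $0\le r<p$ gives
$$A_{j+1}(e)-A_j(e)\in-\tfrac12e(p-1)M_jA_j(e+1)+(M_j/p)\,\mathbb Z_p.$$
The right side lies in $\mathbb Z_p$, so $A_j(e)\in M_1^{-1}\mathbb Z_p$ for all $j$ and $e$. The same formula then shows that $A_{j+1}(e)-A_j(e)\in p^{j-1}\mathbb Z_p$. Thus $A_j(e)$ is bounded and converges uniformly in $e$.

For positive multiples $M,N$ of $3p$, we have
$${\sum_{k<M}}'f(k)\log_p(1+N/k)={\sum_{k<N}}'f(k)\log_p(1+M/k).$$
Indeed, both sides equal $\Lambda(M+N)-\Lambda(M)-\Lambda(N)$, where $\Lambda(X)=\sum'_{k<X}f(k)\log_pk$.

Take $M=M_j$ and divide by $M_j$. The left side becomes $\sum_{e\ge1}(-1)^{e-1}A_j(e)N^e/e$, which tends to the stated series as $j\to\infty$. The right side tends to $H_f(N)$. ∎

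Let $a$ be a positive multiple of $18$, and put $N=pa$. Differentiate (11) in $b$ at $b=-a$. For $k\ge1$, the polynomial $\binom xk$ vanishes at $x=0$ with derivative $(-1)^{k-1}/k$. Writing $R^\pm=\sum r_j^\pm t^j$, we get
$$aG^\pm(a,-a)=p\sum_{k=1}^N\frac{(-1)^{k-1}}kr^\pm_{N-k}-\mu^\pm\sum_{k=1}^a\frac{(-1)^{k-1}}kr^\pm_{a-k}=p\,{\sum_{k<N}}'\frac{(-1)^{k-1}}kr^\pm_{N-k}.$$
The last step uses $r^\pm_{pj}=\mu^\pm r^\pm_j$.

For $0<k<N$,
$$(-1)^{k-1}r^+_{N-k}=(2[2\mid k]-1)\chi(k),\qquad(-1)^{k-1}r^-_{N-k}=1-6[2\mid k]-9[3\mid k]+18[6\mid k].$$
At $b=-a$ we have $(u,v,\delta)=(a^2,0,-a^3)$. Hence
$$a\,\Phi(a^2,0)=-p\big(H_\chi(N)+H_\chi(N/2)\big),$$
$$-a^4\,\Psi(a^2,0)=p\big(H_1(N)-3H_1(N/2)-3H_1(N/3)+3H_1(N/6)\big).$$

By Lemma 7, the right sides are, respectively,
$$-\sum_{s\ge2}(-1)^s(1+2^{1-s})p^sL_p(s)\,a^{s-1},$$
$$\sum_{s\ge2}(-1)^s(1-3\cdot2^{1-s}-3\cdot3^{1-s}+3\cdot6^{1-s})p^s\zeta_p(s)\,a^{s-1}.$$
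All these power series in $a$ converge on $\mathbb Z_p$, and the equalities hold for infinitely many $a$. By Strassmann's theorem we may compare coefficients. This gives (7) and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

**Part (ii).** For $m=1$ we have $\varepsilon=\chi(p)$, so (4) gives
$$D_1(n)/n=2\Phi(3n^2,2n^3).$$
If $p\ge5$, every nonconstant term has valuation at least $\nu(4)=4$.

If $p=3$, then $\nu(4)=3$ and $\nu(5)=4$. The term $3n^2\phi_{10}$ has valuation at least $1+\nu(4)=4$, and every other nonconstant term has valuation at least $\nu(5)=4$.

This proves the congruence modulo $p^4$. For $p\ge7$, Corollary 2 gives
$$D_1(n)/n-D_1(1)\equiv-\tfrac{27}4(n^2-1)p^4L_p(4)\pmod{p^5},$$
and (3) gives the stated form.

**An exact formula for general $m$.** Put $\rho_m=1/(w-m)=\sum_jU_j(m)t^j$. As in (15),
$$T_{\rho_m}(N,N)=m^{N-1}S_m(N).$$

The polynomial $(1+t^p)/(1+t)$ is palindromic of degree $p-1$. So it equals $t^{(p-1)/2}q(w)$, where $q\in\mathbb Z[w]$ has degree $(p-1)/2$. Moreover $q\equiv w^{(p-1)/2}\pmod p$. Put
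$$\lambda=\frac{m^{(p-1)/2}}{q(m)},\qquad m'=m\,q(m)^2,\qquad\theta=\frac{mU_p(m)}{m'}.$$
Then $\lambda\equiv1$ and $m'\equiv m\pmod p$, and $\lambda^2=m^p/m'$. We have
$$p\lambda h=(1+t)\,t^{(p-1)/2}\big(w^{(p-1)/2}-\lambda q(w)\big).$$
The last factor is $w-m$ times a polynomial in $w$ of degree at most $(p-3)/2$. Hence $h\rho_m$ involves only $t,\dots,t^{p-1}$, and Proposition 5 applies.

Write $m=\xi+2+\xi^{-1}$. Then $m'=\xi^p+2+\xi^{-p}$, and $U_j(m)=(\xi^j-\xi^{-j})/(\xi-\xi^{-1})$ when $m\ne4$. This gives the polynomial identities
$$U_{pj}(m)=U_p(m)U_j(m'),\qquad m'(m'-4)=m(m-4)U_p(m)^2,\tag{18}$$
which therefore hold for $m=4$ as well. Thus $\rho_m^*=U_p(m)\rho_{m'}$. Proposition 5 with $a=b=n$ now reads
$$S_m(pn)=\theta S_{m'}(n)+\frac m{(m')^n}\,n^2\binom{2n}nK(n,n).\tag{19}$$

**Part (iii).** For $m=2$ or $3$, $\xi$ is a primitive fourth or sixth root of unity, and $\xi^p=\xi^\varepsilon$. So $m'=m$ and $\theta=\varepsilon$. By (19), (10) and $\nu(4)=4$,
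$$D_m(n)/n=2K(n,n)\equiv p^2\gamma_{11}+\tfrac13(\gamma_{12}+\gamma_{21})\,p^3(n-1)\pmod{p^4}.$$
This proves (iii), with $c_{p,m}=(\gamma_{12}+\gamma_{21})/3$.

**Part (i).** Put $y(x)=\frac14\big(1-(1-4/m)x^2\big)\in\mathbb Z_p[x]$. Then $y(\pm1)=1/m$, and $y(\theta)=1/m'$ by (18). Since
$$(xy^k)'=(2k+1)y^k-\tfrac k2y^{k-1},\qquad(2k+1)\binom{2k}k=\frac{k+1}2\binom{2k+2}{k+1},$$
telescoping gives
$$\frac d{dx}\left(x\sum_{k=0}^{n-1}\binom{2k}ky^k\right)=n\binom{2n-1}{n-1}y^{n-1}.$$
The expression in parentheses equals $\theta S_{m'}(n)$ at $x=\theta$. It equals $\varepsilon S_m(n)$ at $x=\varepsilon$, including when $\varepsilon=0$. So (19) becomes
$$D_m(n)=\int_\varepsilon^\theta\big(m\,y(x)\big)^{n-1}dx+2n\,(m/m')^nK(n,n),$$
where the integral is the formal integral of a polynomial. The last term has valuation at least $\nu(2)=2$.

The classical congruence $U_p\equiv\varepsilon\pmod p$ gives $\theta\equiv\varepsilon\pmod p$. Write the integrand as $\sum_jg_j(x-\varepsilon)^j$ with $g_j\in\mathbb Z_p$. Then $g_0\equiv1\pmod p$; when $\varepsilon=0$ this holds because $m\equiv4\pmod p$. Since $\operatorname{ord}\big(p^{j+1}/(j+1)\big)\ge2$ for $j\ge1$, we obtain
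$$D_m(n)\equiv\theta-\varepsilon\pmod{p^2}.$$
The right side does not depend on $n$. Hence $D_m(n)\equiv D_m(1)\equiv U_{p-\varepsilon}\pmod{p^2}$, by (1). ∎

## 6. Proof of Theorem 4

The module $\mathcal M$ is closed under multiplication by $k$ and under the shift $k\mapsto k+1$. It contains $C_k=2\binom{2k}k-\frac12\binom{2k+2}{k+1}$. It also contains $\binom{2k}{k+d}=\frac12[t^0](t^d+t^{-d})w^k$, because $t^d+t^{-d}\in\mathbb Z[w]$. So $F\in\mathcal M$.

We now use the standard reduction modulo differences $\Delta Z(k)=Z(k+1)-Z(k)$. Modulo $\Delta\mathcal M$, the generator $k^r\binom{2k+2j}{k+j}$ equals $(k-j)^r\binom{2k}k$. For $r\ge1$,
$$\Delta\left(k^r\binom{2k}k\right)=\big((4k+2)(k+1)^{r-1}-k^r\big)\binom{2k}k,$$
and the polynomial on the right has leading term $3k^r$. Lowering the degree repeatedly gives $F(k)=\alpha\binom{2k}k+\Delta Z(k)$ with $\alpha\in\mathbb Z[\frac16]$ and $Z\in\mathcal M$. Therefore
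$$\sum_{k=0}^{N-1}F(k)=\alpha S(N,0)+Z(N)-Z(0).$$
Take $N=p$ and apply (8). ∎

For $F(k)=k^2C_k$ one finds $\alpha=-\frac16$ and $Z(k)=\frac{2k-3}6\binom{2k}k$, which gives the example in Section 1. Taking $N=pn$ and using (4) gives an exact formula for every $n$.

The remaining sums of [PS], those with weight $1/k$, are also covered. For $d\ge1$, summing $\frac dk\binom{2k}{k+d}=\binom{2k-2}{k+d-2}-\binom{2k-2}{k+d}$ over $1\le k\le p$ gives
$$d\cdot V(p,d)=S(p,d-1)-S(p,d+1)-\frac dp\binom{2p}{p+d}.$$
For $p\ge7$, Theorem 4 therefore evaluates $V(p,d)$ modulo $p^5$ when $0<d<p$, and Theorem 1 does so when $d=0$. By [PS, (1.13)], $C_{k+d}$ is an integer combination of the $\binom{2k}{k+j}$ with $0\le j\le d+1$. So $\sum_{0<k<p}C_{k+d}/k$ is also determined modulo $p^5$ for $0\le d<p-1$.
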